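\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\inv}{^{-1}}
\newcommand{\isom}{\cong}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\dbF}{\mathbb{F}}
\newcommand{\dbZ}{\mathbb{Z}}
\newcommand{\grm}{\mathfrak{m}}

\begin{document}

\baselineskip=17pt

\title[Valuations from a small Galois group]{An elementary proof that a small Galois group encodes valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Efrat and Min\'a\v c showed that the center of a small quotient $(G_F)_{[3]}$ of the absolute Galois group of a field $F$
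detects the valuations on $F$ whose $1$-units are $p$th powers.
We give a short proof of their theorem, including the construction of the valuation, and without their finiteness assumption.
It needs only Kummer theory, the Steinberg relation and basic ramification theory.
\end{abstract}

\maketitle

\section{Introduction}
Orderings and valuations of a field $F$ can often be recognized in quotients of its absolute Galois group $G=G_F$
which are far smaller than $G$ itself.
For orderings, a quotient of exponent dividing $4$ is enough \cite{MinacSpira90}.
Efrat and Min\'a\v c \cite{EfratMinac} obtained a counterpart for valuations,
and the purpose of this paper is to give a short and elementary proof of their theorem.

Fix a prime number $p$, and put $q=p$ if $p>2$ and $q=4$ if $p=2$.
As in their theorem, $F$ is assumed to contain a root of unity of order $q$.
Equivalently, it contains one of order $p$, and $-1$ lies in $T=(F^\times)^p$.
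The groups in question are
\[
G^{[2]}=G/G^{(2)},\qquad G_{[3]}=G/G_{(3)},
\]
where $G^{(2)}=G^p[G,G]$ and $G_{(3)}=G^q[G^{(2)},G]$ (as closed subgroups).
Let $\bar Z$ be the image in $G^{[2]}$ of the center of $G_{[3]}$, and $\bar Z^\vee$ its Pontrjagin dual.
A valuation $v$ on $F$, with valuation ring $O_v$, maximal ideal $\grm_v$ and residue field $\bar F_v$,
is \textbf{$T$-compatible} if $1+\grm_v\leq T$.

The main result (Theorem \ref{main}) says that $v(F^\times)/pv(F^\times)$ is a quotient of $\bar Z^\vee$
for every $T$-compatible $v$, and that it is all of $\bar Z^\vee$ for a suitable $v$.
In the exceptional, ``totally rigid'' case, a kernel of order $p$ is allowed.
This is \cite[Th.\ 6.3]{EfratMinac}, where for $p>2$ the non-exceptional case also required $F^\times/T$ to be finite.

The proof has two ingredients.
Let $N$ be the group generated by $T$ and all $a$ such that $a$ and $1-a$ are linearly independent modulo $T$.
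First, the annihilator $\bar Z^\perp$ of $\bar Z$ under the Kummer pairing satisfies
\begin{equation}
\label{chain}
N\leq\bar Z^\perp\leq TO_v^\times
\end{equation}
for every $T$-compatible $v$ (\S\ref{section Kummer}).
Second, when $N\neq T$ we construct such a $v$ with $O_v^\times\leq N$ (\S\ref{section valuations}).
This forces equality throughout (\ref{chain}), so $\bar Z$ never has to be computed in advance.
The construction is short because its one condition can be verified from a single pair $a,1-a$,
by means of the identity
\begin{equation}
\label{identity}
1-xy=(1-x)+x(1-y).
\end{equation}

The proof in \cite{EfratMinac} does compute $\bar Z$ first, from a description of $G_{(3)}$ as an intersection of
normal subgroups with prescribed finite quotients.
It then passes to Milnor $K$-theory by the Merkurjev--Suslin theorem, and quotes the existence theorems for valuations
of \cite[Ch.\ 26]{EfratBook}.
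Topaz \cite{Topaz17} proved much more general results, which already remove the finiteness assumption (see Th.\ 2(2) there).
He develops the commuting-liftable pairs of Bogomolov and Tschinkel \cite{BogomolovTschinkel02},
and also relies on the Merkurjev--Suslin theorem and on the theory of rigid elements.
None of these results is assumed here.

Several ideas below do come from the theory of rigid elements.
The valuation ring we use is that of Jacob \cite{Jacob81}, Ware \cite{Ware81} and
Arason--Elman--Jacob \cite{ArasonElmanJacob87}.
Lemma \ref{criterion} is a variant of the criterion in \cite{ArasonElmanJacob87},
where one also finds the device of adjoining one element in the exceptional case.
Lemma \ref{S and N} is a form of a known passage from $p$-rigid to rigid elements
(\cite{HwangJacob95}, \cite{Efrat99}, \cite{Koenigsmann03}; see \cite[Lemma 2.68]{GitinKoenigsmannStock} for a recent account).
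We prove it by a computation of the same kind, for which no novelty is claimed.
Finally, the use of Heisenberg quotients in Proposition \ref{lower} follows \cite[Prop.\ 4.2]{EfratMinac},
and Proposition \ref{upper} rests on the classical cyclotomic action on tame inertia.
Our contribution is the route through (\ref{chain}) and the shortened construction in \S\ref{section valuations}.

\section{Galois-theoretic preliminaries}
We fix a root of unity of order $p$ in $F$.
Kummer theory then identifies $F^\times/T$ with the $\dbF_p$-linear space $H^1(G,\dbZ/p)$ of
continuous homomorphisms $G\to\dbZ/p$, which is the dual of $G^{[2]}$.
We write $(a)_F$ for the \textbf{class} of $a\in F^\times$ in this space.
Thus $(ab)_F=(a)_F+(b)_F$ and $(-1)_F=0$, and $(a)_F(\sig)=0$ exactly when $\sig$ fixes $\sqrt[p]{a}$.
For $a\neq0,1$ one has the \textbf{Steinberg relation} \cite[Prop.\ 4.6.1]{GilleSzamuely}:
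\begin{equation}
\label{Steinberg}
(a)_F\cup(1-a)_F=0\quad\text{in }H^2(G,\dbZ/p).
\end{equation}

Next let $L/F$ be a Galois extension, and let $w$ be an extension to $L$ of a valuation $v$ on $F$.
The \textbf{decomposition group} $D$ consists of all $\sig\in\Gal(L/F)$ with $w\circ\sig=w$.
It acts on $L^\times/(1+\grm_w)$ and on its subgroup $\bar L_w^\times$.
The kernels of these actions are the \textbf{ramification group} $R$ and the \textbf{inertia group} $I$, respectively.
All three groups are closed.
We use the following textbook facts (\cite[Ch.\ 15--16]{EfratBook}; see also \cite[\S\S5.2--5.3]{EnglerPrestel}).

\begin{lem}
\label{ramification}
\begin{enumerate}
\item[(a)]
The fixed field of $D$ has the same value group and the same residue field as $F$.
\item[(b)]
The fixed field of $I$ has the same value group as $F$.
\item[(c)]
$R$ is trivial if $\Char\bar F_v=0$, and is pro-$\ell$ if $\Char\bar F_v=\ell>0$.
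\end{enumerate}
\end{lem}

\section{Rigidity}
\label{section rigidity}

\begin{defin}
Let $N$ be the subgroup of $F^\times$ generated by $T$ and all $a\neq0,1$ such that $(a)_F,(1-a)_F$ are linearly independent.
Let $S$ be the set of all $a\neq0,1$ such that $0,(a)_F,(1-a)_F$ are pairwise distinct.
\end{defin}

Note that $N\neq T$ implies $S\neq\emptyset$.
Also, $S$ is stable under $a\mapsto1-a$ and $a\mapsto a\inv$, the latter because $(1-a\inv)_F=(1-a)_F-(a)_F$.

Following \cite{EfratMinac}, call $T$ \textbf{totally rigid} if the canonical epimorphism
$\bigwedge^*(F^\times/T)\to K^M_*(F)/pK^M_*(F)$ is bijective.
By the definition of the Milnor $K$-ring, its kernel is the ideal generated by all $(a)_F\wedge(1-a)_F$.
Hence
\begin{equation}
\label{totally rigid}
T\text{ is totally rigid}\quad\Longleftrightarrow\quad N=T.
\end{equation}

\begin{lem}
\label{S and N}
\begin{enumerate}
\item[(a)]
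If $N\neq T$, then $S\subseteq N$.
\item[(b)]
If $N=T$, then the classes of the elements of $S$ span a space of dimension at most $1$.
\end{enumerate}
\end{lem}
\begin{proof}
For $x\in F^\times\setminus N$ there is a unique $\lam(x)\in\dbF_p$ with $(1-x)_F=\lam(x)\cdot(x)_F$,
and $x\in S$ if and only if $\lam(x)\neq0,1$.
Taking $x=-b/a$, we see that if $b/a\notin N$, then $(a+b)_F=(1-t)\cdot(a)_F+t\cdot(b)_F$ for some $t\in\dbF_p$.

Now let $x,y\neq0,1$, and suppose that $x$, $xy$ and $x(1-y)/(1-x)$ all lie outside $N$.
Put $\lam=\lam(x)$ and $s=\lam(xy)$.
Taking classes in (\ref{identity}), we find $t\in\dbF_p$ with
\begin{equation}
\label{linear}
s\cdot(x)_F+s\cdot(y)_F=\bigl(\lam+t(1-\lam)\bigr)\cdot(x)_F+t\cdot(1-y)_F.
\end{equation}

\medskip

(a)\quad
Choose $y$ with $(y)_F,(1-y)_F$ independent, so $y,1-y\in N$.
Suppose that $x\in S\setminus N$.
As $\lam\neq1$, equation (\ref{linear}) applies.
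The three classes in it are independent.
Therefore $s=t=0$, whence $\lam=0$, a contradiction.

\medskip

(b)\quad
Here $S\cap N=\emptyset$, so for $x\in S$ we may define
\[
r(x)=1-\lam(x)\inv\in\dbF_p^\times\setminus\{1\}.
\]
Suppose that $x,y\in S$ have independent classes, and put $\mu=\lam(y)$.
Then (\ref{linear}) applies, and gives $s=t\mu=\lam+t(1-\lam)$.
Eliminating $t$, we get $s(\lam+\mu-1)=\lam\mu$.
Hence $s\neq0$ and
\[
1-s\inv=(1-\lam\inv)(1-\mu\inv)\neq0.
\]
In other words, $xy\in S$ and $r(xy)=r(x)r(y)$.

Apply this repeatedly, multiplying $y$ by $x$ until $x^{p-1}y$ is reached, and then by $y$ until $x^{p-1}y^{p-1}$ is reached.
At each step the two factors have independent classes.
We obtain an element of $S$ on which $r$ takes the value $r(x)^{p-1}r(y)^{p-1}=1$, which is impossible.
\end{proof}

\section{The Kummer pairing}
\label{section Kummer}
Let $\bar Z^\perp$ be the group of all $a\in F^\times$ such that $(a)_F$ vanishes on $\bar Z$.
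Since $\bar Z$ is closed in $G^{[2]}$, restriction of characters gives
\begin{equation}
\label{duality}
F^\times/\bar Z^\perp\isom\bar Z^\vee.
\end{equation}
We now prove the two inclusions in (\ref{chain}).

\begin{prop}
\label{lower}
One has $N\leq\bar Z^\perp$.
\end{prop}
\begin{proof}
Suppose that $\chi=(a)_F$ and $\psi=(1-a)_F$ are independent.
By (\ref{Steinberg}), there is a continuous map $f\colon G\to\dbZ/p$ with
$f(\sig\tau)=f(\sig)+f(\tau)+\chi(\sig)\psi(\tau)$.
This means that
\[
\rho=\begin{pmatrix}1&\chi&f\\0&1&\psi\\0&0&1\end{pmatrix}
\]
is a homomorphism from $G$ to the group of upper unitriangular $3\times3$ matrices over $\dbF_p$.
That group has exponent $q$, and its center contains $\rho(G^{(2)})$.
Hence $\rho$ factors through $G_{[3]}$.

If $\sig\in G$ has central image in $G_{[3]}$, then $f(\sig\tau)=f(\tau\sig)$ for all $\tau\in G$,
i.e., $\chi(\sig)\psi=\psi(\sig)\chi$.
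By the independence, $\chi(\sig)=0$.
Thus $a\in\bar Z^\perp$.
\end{proof}

\begin{prop}
\label{upper}
For every $T$-compatible valuation $v$ on $F$ one has $\bar Z^\perp\leq TO_v^\times$.
\end{prop}
\begin{proof}
\textbf{Case 1:} \textsl{$\Char\bar F_v\neq p$.}\
Write $G_{[3]}=\Gal(L/F)$, and note that $L$ contains $\sqrt[p]{a}$ for all $a\in F^\times$.
Extend $v$ to a valuation $w$ on $L$, and let $D,I,R$ be as in Lemma \ref{ramification}.

Suppose that $a\in F^\times$ and $D$ fixes $\sqrt[p]{a}$.
By Lemma \ref{ramification}(a), $\sqrt[p]{a}\in b(1+\grm_w)$ for some $b\in F^\times$, so $a\in b^p(1+\grm_v)\subseteq T$.
Hence $D$ lies in no open normal subgroup of index $p$ of the pro-$p$ group $G_{[3]}$, and therefore $D=G_{[3]}$.
By Lemma \ref{ramification}(c), $R=\{1\}$.
Thus $G_{[3]}$ acts faithfully on $L^\times/(1+\grm_w)$.

Let $\sig\in I$, $\tau\in G_{[3]}$ and $c\in L^\times/(1+\grm_w)$.
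Write $\sig c=uc$ and $\tau c=u'c$ with $u,u'\in\bar L_w^\times$.
Both $u$ and $u'$ are fixed by $\sig$.
In particular $c=\sig^qc=u^qc$, so $u^q=1$.
As $X^q-1$ splits over $F$, and hence over $\bar F_v$, the element $u$ lies in $\bar F_v$ and is fixed by $\tau$.
Therefore $\sig\tau c=uu'c=\tau\sig c$.
This shows that $I$ is central in $G_{[3]}$.

Consequently, if $a\in\bar Z^\perp$, then $I$ fixes $\sqrt[p]{a}$.
By Lemma \ref{ramification}(b), $v(a)\in pv(F^\times)$, that is, $a\in TO_v^\times$.

\medskip

\textbf{Case 2:} \textsl{$\Char\bar F_v=p$.}\
We use a standard coarsening argument.
Note that $p\neq0$ in $F$.
Let $0<v(a)\leq v(p)$, and write $1+a=(1+b)^p$ with $b\in F$.
Passing to residues, we see that $v(b)>0$.
Since $a-b^p\in pbO_v$, we have $v(a-b^p)>v(a)$, whence $v(a)=pv(b)$.

Such values $v(a)$ generate the smallest convex subgroup $\Delta$ of $v(F^\times)$ containing $v(p)$.
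Thus $\Delta\leq pv(F^\times)$.
The coarsening $v'\colon F^\times\to v(F^\times)/\Delta$ has residue characteristic $0$,
and is $T$-compatible because $\grm_{v'}\subseteq\grm_v$.
Moreover, $O_{v'}^\times=v\inv(\Delta)\leq TO_v^\times$.
It remains to apply Case 1 to $v'$.
\end{proof}

\section{Valuations}
\label{section valuations}
Let $H$ be a subgroup of $F^\times$ containing $T$ and $S$.
If $x\in F^\times\setminus H$, then $(x)_F\neq0$ and $x\notin S$, so $(1-x)_F$ is $0$ or $(x)_F$.
Hence, for $a,b\in F^\times$,
\begin{equation}
\label{rigid}
b/a\notin H\quad\Longrightarrow\quad a+b\in aT\cup bT.
\end{equation}
The elements outside $H$ which ought to have positive value form the set
\[
P=P_H=\{x\in F^\times\setminus H\ |\ 1-x\in T\}.
\]
By (\ref{rigid}),
\begin{equation}
\label{dichotomy}
x\in F^\times\setminus H\quad\Longrightarrow\quad x\in P\ \text{ or }\ x\inv\in P.
\end{equation}

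\begin{lem}
\label{criterion}
Suppose that $(1-P)P\subseteq P$.
Then $F$ has a $T$-compatible valuation $v$ with $O_v^\times\leq H$.
\end{lem}
\begin{proof}
For $x\in P$ let $x^*=x/(x-1)$.
Then $x^*\in xT$ and $1-x^*=(1-x)\inv$, so $x^*\in P$.
The assumption now gives $(1-x)\inv P\subseteq P$ and $-x=(1-x)x^*\in P$.
Hence the set $M$ of all finite sums of elements of $P$, including $0$, is an additive group.
By induction on $n$, the formula
\[
1-\sum_{i=1}^nx_i=(1-x_1)\Bigl(1-\sum_{i=2}^n\frac{x_i}{1-x_1}\Bigr),\qquad x_i\in P,
\]
shows that $1-M\subseteq T$.
In particular, $1\notin M$.

The ring $O=\{a\in F\ |\ aM\subseteq M\}$ contains $1-P$, and therefore contains $M$ as a proper ideal.
We claim that $a\inv\in M$ for every $a\in F\setminus O$.
If $a\notin H$, this follows from (\ref{dichotomy}).
If $a\in H$, choose $x\in P$ with $ax\notin P$.
Since $ax\notin H$, we have $(ax)\inv\in P$, and so $a\inv=x\cdot(ax)\inv\in M$.

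By the claim, $O$ is a valuation ring of $F$ with maximal ideal $M$.
We have seen that $1+M\subseteq T$, and (\ref{dichotomy}) shows that $O^\times\leq H$.
\end{proof}

To verify the assumption of this lemma we use the set
\[
A=A_H=\{y\in H\ |\ 1-y\in H,\ (y)_F\neq(1-y)_F\}.
\]

\begin{lem}
\label{multipliers}
\begin{enumerate}
\item[(a)]
$AP\subseteq P$.
\item[(b)]
If $y\inv P\subseteq P$ for some $y\in A\setminus T$, then $(1-P)P\subseteq P$.
\end{enumerate}
\end{lem}
\begin{proof}
(a)\quad
Let $x\in P$ and $y\in A$, so $xy\notin H$.
Applying (\ref{rigid}) to each side of (\ref{identity}), we get
\[
1-xy\in\bigl(T\cup xyT\bigr)\cap\bigl(T\cup x(1-y)T\bigr)=T.
\]

\medskip

(b)\quad
Let $y^*=y/(y-1)$.
As $1-y^*=(1-y)\inv$ and $y\notin T$, we have $y^*\in A$.
Given $x\in P$, put $u=y(1-x)\in yT$.
By (a),
\[
1-u=(1-y)(1-xy^*)\in(1-y)T.
\]
Hence $u\in A$, and by (a) again, $(1-x)P=y\inv uP\subseteq P$.
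\end{proof}

\begin{prop}
\label{existence}
There is a $T$-compatible valuation $v$ on $F$ such that $O_v^\times\leq N$ if $N\neq T$,
and $(TO_v^\times:T)$ divides $p$ if $N=T$.
\end{prop}
\begin{proof}
\textbf{Case 1:} \textsl{$S\neq\emptyset$.}\
Take $H=\langle T,S\rangle$ and $y\in S$.
Then $y,y\inv\in S\subseteq A\setminus T$, so Lemmas \ref{multipliers} and \ref{criterion} give a
$T$-compatible $v$ with $O_v^\times\leq H$.
By Lemma \ref{S and N}, $H\leq N$ if $N\neq T$, and $(H:T)=p$ if $N=T$.

\medskip

\textbf{Case 2:} \textsl{$S=\emptyset$.}\
Then $N=T$, and $H$ may be any subgroup containing $T$.
If $(1-P_T)P_T\subseteq P_T$, apply Lemma \ref{criterion} with $H=T$.

Otherwise, choose $y,z\in P_T$ with $(1-z)y\notin P_T$.
By (\ref{dichotomy}), the inverse $u$ of $(1-z)y$ is in $P_T$, so $1-u\inv\in u\inv T=yT$.
On the other hand, (\ref{rigid}) for $H=T$ gives
\[
1-u\inv=z+(1-z)(1-y)\in zT\cup T.
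\]
Therefore $zT=yT$.
Now take $H=\langle T,y\rangle$, so $(H:T)=p$.
The elements $y,z,u$ lie in $H\cap P_T$, whence $y,1-z,u\in A_H$.
Since $y\inv=(1-z)u$, Lemma \ref{multipliers}(a) gives $y\inv P_H\subseteq P_H$.
We conclude by Lemmas \ref{multipliers}(b) and \ref{criterion}.
\end{proof}

The theorem of Efrat and Min\'a\v c now follows, for all $p$ and with no restriction on the size of $F^\times/T$.

\begin{thm}
\label{main}
Let $F$ be a field containing a root of unity of order $q$, and let $T=(F^\times)^p$.
\begin{enumerate}
\item[(a)]
For every $T$-compatible valuation $v$ on $F$ there is an epimorphism
\[
\pi_v\colon\bar Z^\vee\to v(F^\times)/pv(F^\times).
\]
\item[(b)]
If $T$ is not totally rigid, then $\pi_v$ is an isomorphism for some $T$-compatible valuation $v$.
\item[(c)]
If $T$ is totally rigid, then the kernel of $\pi_v$ has order dividing $p$ for some $T$-compatible valuation $v$.
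\end{enumerate}
\end{thm}
\begin{proof}
By (\ref{duality}) and Proposition \ref{upper}, we may take for $\pi_v$ the projection
\[
\bar Z^\vee\isom F^\times/\bar Z^\perp\longrightarrow F^\times/TO_v^\times\isom v(F^\times)/pv(F^\times).
\]
This proves (a).
The kernel of $\pi_v$ is $TO_v^\times/\bar Z^\perp$.

Now let $v$ be as in Proposition \ref{existence}, and recall (\ref{totally rigid}).
In case (b), Proposition \ref{lower} gives $TO_v^\times\leq N\leq\bar Z^\perp$, so the kernel is trivial.
In case (c) it is a quotient of $TO_v^\times/T$, whose order divides $p$.
\end{proof}

When $T$ is not totally rigid one has $(F^\times:T)\geq p^2$.
So the next statement contains \cite[Cor.\ 6.4]{EfratMinac}.

\begin{cor}
\label{detection}
Suppose that $(F^\times:T)\neq p$.
Then $\bar Z\neq\{1\}$ if and only if $F$ has a $T$-compatible valuation whose value group is not $p$-divisible.
\end{cor}
\begin{proof}
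The ``if'' part follows from Theorem \ref{main}(a).
Conversely, let $\bar Z\neq\{1\}$.
Then $F^\times\neq T$, so $(F^\times:T)>p$.
If $T$ is not totally rigid, use Theorem \ref{main}(b).
Otherwise, the valuation of Proposition \ref{existence} has $(TO_v^\times:T)\leq p$, whence $TO_v^\times\neq F^\times$.
\end{proof}

\begin{rem}
The index $p$ must be excluded in Corollary \ref{detection}.
For a finite field containing a root of unity of order $q$ one has $\bar Z=G^{[2]}\isom\dbZ/p$, but every valuation is trivial.
This example also shows that a kernel of order $p$ can be unavoidable in Theorem \ref{main}(c).
\end{rem}

\end{document}
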